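\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\vol}{\operatorname{vol}}
\title{Upper bounds for the first Dirac eigenvalue of a surface\\ by means of a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\hrulefill

\noindent{\bf Abstract}\\
We give a short proof of the extrinsic eigenvalue estimate of Agricola and Friedrich. The Dirac
operator of a surface is determined by four formal properties. For a surface in
$\R^3=\operatorname{Im}\HH$, half the commutator of the scalar Laplacian with the position vector
has these properties, and the estimate then follows from the theorem of Pythagoras. No spinor
connection is computed. The intrinsic estimates for the sphere and the torus are obtained in the
same way, one of them in a sharper form.

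\medskip
\noindent{\it Subj. Class.:} Differential geometry.

\noindent\hrulefill

\section{Introduction}

Let $D$ be the Dirac operator of a closed oriented Riemannian surface $(M^2,g)$ with a spin
structure, and let $\lambda_1^2$ be the smallest eigenvalue of $D^2$. In genus zero one has
$\lambda_1^2\vol(M^2,g)\ge4\pi$ (Lott \cite{Lo}, B\"ar \cite{B1}). A surface isometrically immersed
into $\R^3$ will always carry the induced spin structure. If $H=(\kappa_1+\kappa_2)/2$ is its mean
curvature, then $\lambda_1^2$ is at most the mean value of $H^2$ (see \cite{B2}). The main theorem
of I.~Agricola and Th.~Friedrich \cite{AF} refines this bound.

\medskip
\noindent{\bf Theorem 1:} {\it For a closed oriented surface isometrically immersed into $\R^3$ and
all smooth functions $f:M^2\to\R$, $G:\R\to\R$,
\[
\lambda_1^2\int_{M^2}\big(f^2+G(f)^2\big)\le
\int_{M^2}H^2\big(f^2+G(f)^2\big)+\int_{M^2}|\grad f|^2\big(1+G'(f)^2\big).
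\]}

The proof in \cite{AF} takes from \cite{F1} two orthonormal solutions of $D\varphi=H\varphi$,
built from parallel spinors of $\R^3$, and arranges for a mixed term to vanish. One parallel spinor
is in fact enough; see Ginoux, Habib and Raulot \cite[Theorem 3.1]{GHR}, who work in every
dimension and with twistor spinors. Both proofs rest on the spinorial Gauss formula. That is, one
identifies the ambient spinor bundle with that of the surface, compares the two spinor connections,
and takes a trace.

We replace this step by the remark that, in dimension two, $D$ can be recognized from its
symmetries. For the immersion $x$, viewed as a function with values in the imaginary quaternions,
this gives
\[
D=\tfrac12[\Delta,x],\qquad\text{and hence}\qquad Df=\grad f+fHN
\]
for every real function $f$. Theorem 1 is obtained by taking the length of this vector. The
complete argument is Section 2.

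The quaternionic description of surfaces is well established \cite{KPP}, and the resulting
expression for $D$ is equivalent to the known relation between the intrinsic and the extrinsic
Dirac operator (see \cite{F1}, \cite{HY}). The commutators of $\Delta$ with the coordinate
functions, and their link with $-\Delta+H^2$, occur in Harrell's work on Schr\"odinger operators
\cite{Ha} and, under the name of geometric momentum, in physics \cite{Li}. Fixing lower order terms
by symmetry is also a familiar device. Our contribution is the proof that results from putting these
together. Unlike that of \cite{GHR}, it is confined to surfaces.

The same remark yields the intrinsic results of \cite{AF}. For a surface of genus zero, let $\Phi$
run through the orientation preserving conformal diffeomorphisms from the unit sphere $(S^2,g_o)$
onto $M^2$, write $\Phi^*g=h_\Phi^4g_o$, and put
$\delta(M^2,g)=\inf_\Phi\int_{S^2}|\grad\log h_\Phi|^2dS^2$.

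\medskip
\noindent{\bf Theorem 2:} {\it In genus zero,
$\ 4\pi\le\lambda_1^2\vol(M^2,g)\le4\pi+\delta(M^2,g)$.}

\medskip
Next, let $g=h^4g_o$, where $g_o$ is the flat metric of $T^2=\R^2/\Gamma$. A basis $v_1,v_2$ of
$\Gamma$, with dual basis $v_1^*,v_2^*$, labels the spin structures by
$\varepsilon=(\varepsilon_1,\varepsilon_2)\in\{0,1\}^2$. We set
$\Gamma^*_\varepsilon=\Gamma^*+\frac12(\varepsilon_1v_1^*+\varepsilon_2v_2^*)$. Gradients and
integrals in the next two theorems refer to $g_o$.

\medskip
\noindent{\bf Theorem 3:} {\it For $\varepsilon=(0,0)$ the kernel of $D$ has complex dimension two,
and the first positive eigenvalue $\lambda_1^2(g)$ of $D^2$ satisfies
\[
\lambda_1^2(g)\le\lambda_1^2(g_o)\left(\frac{\int_{T^2}h^{-2}}{\vol(T^2,g_o)}\right)^2
\le\lambda_1^2(g_o)\,\frac{\int_{T^2}h^{-6}}{\int_{T^2}h^{-2}} .
\]}

The bound in \cite{AF} is the last expression with the non-negative term
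$4\int h^{-8}|\grad h|^2$ added to the numerator $\lambda_1^2(g_o)\int h^{-6}$. That term is
therefore not needed.

\medskip
\noindent{\bf Theorem 4:} {\it For $\varepsilon\ne(0,0)$ the kernel of $D$ is zero, and for every
$\xi\in\Gamma^*_\varepsilon$
\[
\lambda_1^2\le4\pi^2|\xi|^2\,\frac{\int_{T^2}h^{-2}}{\int_{T^2}h^2},\qquad
\lambda_1^2\vol(T^2,g)\le4\pi^2|\xi|^2\vol(T^2,g_o)+\int_{T^2}|\grad\log h|^2 .
\]}

The inequalities of \cite{AF} correspond to
$\xi=\frac12(\varepsilon_1v_1^*+\varepsilon_2v_2^*)$ and to a shortest $\xi$, for which
$4\pi^2|\xi|^2=\lambda_1^2(g_o)$.

Finally we return to the example of the ellipsoid $E(a)=\{x^2+y^2+z^2/a^2=1\}$.

\medskip
\noindent{\bf Theorem 5:} {\it The first eigenvalue $\lambda_1^2(a)$ on $E(a)$ has the following
properties:
\begin{itemize}
\item[1.)] $2\le\liminf_{a\to0}\lambda_1^2(a)\le\limsup_{a\to0}\lambda_1^2(a)\le
\frac{36}{17}<\frac32+\ln2$;
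\item[2.)] $\lambda_1^2(a)\ge\frac14$ for all $a$, and $\lim_{a\to\infty}\lambda_1^2(a)=\frac14$.
\end{itemize}}

Part 1.) contains the first assertion of Theorem 5 in the arXiv version of \cite{AF}. The other two
assertions made there say that $\lambda_1^2(a)$ tends to zero as $a\to\infty$, and by 2.) they are
false. Part 2.) is not new: the lower bound is due to M.~Kraus \cite{Kr}, and the matching upper
bound is in \cite[Section 4.1]{AF}.

\section{The extrinsic bound}

The Clifford algebra of $\R^2=\operatorname{span}(i,j)$ is $\HH$, and
$\mathrm{Spin}(2)=\{e^{kt}\}$. The spinor bundle of a spin structure $P$ is
$S=P\times_{\mathrm{Spin}(2)}\HH$, where the spin group and the vectors act from the left. Thus $S$
is a quaternionic line bundle under right multiplication, and right multiplication by $i$ is its
usual complex structure. Let $\omega=e_1\cdot e_2$ be the volume element. We use only the following
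textbook properties of $D$ (see \cite{F2}):
\begin{itemize}
\item[a.)] $D(\psi c)=(D\psi)c$ for constants $c\in\HH$;
\item[b.)] $D(f\psi)=fD\psi+\grad f\cdot\psi$ for real functions $f$;
\item[c.)] $D$ is $L^2$-symmetric on compactly supported spinor fields;
\item[d.)] $D$ anticommutes with $\omega$.
\end{itemize}

\noindent{\bf Lemma:} {\it A linear operator $A$ on smooth spinor fields with the properties
a.)--d.) equals $D$.}

\medskip
\noindent{\bf Proof:} By b.), $A-D$ is an endomorphism of the bundle $S$. By a.), it acts on a
fibre $\HH$ as left multiplication by some quaternion $q$. By c.), $q$ is real. By d.),
$2q\omega=0$. \hfill$\Box$

\medskip
Now let $x:M^2\to\R^3=\operatorname{Im}\HH$ be an isometric immersion with unit normal
$N=e_1e_2$. The induced spin structure consists of the pairs $(m,q)$ with $|q|=1$ and
$qk\bar q=N(m)$, such a pair lying over the frame $(qi\bar q,qj\bar q)$. The map
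$[(m,q),v]\mapsto(m,qv)$ identifies $S$ with $M^2\times\HH$. So spinor fields are $\HH$-valued
functions, Clifford multiplication is the quaternion product, and $\omega=N$.

Let $\Delta=\operatorname{div}\grad$ act on each component, and let $\partial_\alpha$ be the
ordinary derivative in the direction $e_\alpha$. Since $\partial_\alpha x=e_\alpha$ and
$\Delta x=2HN$,
\[
A\psi:=\tfrac12\big(\Delta(x\psi)-x\,\Delta\psi\big)
=e_1\,\partial_1\psi+e_2\,\partial_2\psi+HN\psi .
\]
The right-hand side shows a.) and b.). Property c.) holds because $A$ is half the commutator of the
symmetric operator $\Delta$ with the skew-symmetric operator $x$. For d.), take principal
directions at a point, so that $\partial_\alpha N=-\kappa_\alpha e_\alpha$. From
$e_\alpha N=-Ne_\alpha$ and $e_\alpha^2=N^2=-1$ we get
\[
A(N\psi)+NA\psi=(\kappa_1+\kappa_2-2H)\psi=0 .
\]
Hence $A=D$. In particular, a real function $f$ is a spinor field with
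\begin{equation}\label{Df}
Df=\grad f+fHN .
\end{equation}
The first summand is tangent and the second is normal. The Rayleigh principle therefore gives
\[
\lambda_1^2\int_{M^2}f^2\le\int_{M^2}|Df|^2=\int_{M^2}\big(|\grad f|^2+H^2f^2\big).
\]
Adding this inequality for $f$ to the same inequality for $G(f)$ proves Theorem 1.

\section{The intrinsic bounds in genus zero and one}

Let $g=h^4g_o$ with $h>0$. Rescaling the frames identifies the two spinor bundles, together with
their inner products and volume elements. The $g$-gradient of a function then acts as $h^{-2}$
times its $g_o$-gradient, and $dM^2=h^4dM_o^2$. So $h^{-3}D_o\,h$ has the properties a.)--d.) with
respect to $g$, and the Lemma returns the classical formula of Hitchin \cite{Hit}:
\begin{equation}\label{conf}
D=h^{-3}D_o\,h .
\end{equation}
Suppose that $|\varphi|\equiv1$ and that $D_o\varphi$ equals $\mu\varphi$ or $\mu\,\omega\varphi$
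for a real constant $\mu$. For a real function $u$, the field $\grad u\cdot\varphi$ is pointwise
orthogonal to $D_o\varphi$. The test spinor $u\varphi/h$ thus yields
\begin{equation}\label{master}
\lambda_1^2\int h^2u^2\,dM_o^2\le\int h^{-2}\big(\mu^2u^2+|\grad u|^2\big)\,dM_o^2 ,
\end{equation}
where the gradient refers to $g_o$.

On the unit sphere, (\ref{Df}) allows us to take $\varphi=1$ and $\mu=H=\pm1$. Then
(\ref{master}) with $u=h=h_\Phi$ is the upper bound in Theorem 2.

The lower bound is quoted in \cite{AF}; for completeness we recall the argument of Hijazi
\cite{Hij} and B\"ar \cite{B1}. On any closed surface with Gaussian curvature $K$, the
Lichnerowicz formula $D^2=\nabla^*\nabla+K/2$ and the inequality $|D\chi|^2\le2|\nabla\chi|^2$
imply $\int|D\chi|^2\ge\int K|\chi|^2$. In genus zero put $c=4\pi/\vol(M^2,g)$. By Gauss--Bonnet we
can solve $2\Delta\log\rho=K-c$, and the metric $\tilde g=\rho^4g$ has curvature $c\rho^{-4}$. If
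$D\psi=\lambda\psi$, then $\chi=\psi/\rho$ satisfies $\tilde D\chi=\lambda\rho^{-2}\chi$ by
(\ref{conf}). The integral inequality for $\tilde g$ now reads $\lambda^2\ge c$. This completes the
proof of Theorem 2.

\medskip
On the flat torus, spinor fields are functions $\psi:\R^2\to\HH$ with
$\psi(p+v_\alpha)=(-1)^{\varepsilon_\alpha}\psi(p)$, and $D_o=i\partial_1+j\partial_2$. Since
$D_o^2=-\Delta$, its eigenvalues are $4\pi^2|\xi|^2$, $\xi\in\Gamma^*_\varepsilon$. The kernel
consists of the constants if $\varepsilon=(0,0)$ and is zero otherwise. As
$\ker D=h^{-1}\ker D_o$, the statements about kernels follow. For
$0\ne\xi\in\Gamma^*_\varepsilon\subset\operatorname{span}(i,j)$, the spinor field
\[
\varphi(p)=\exp\big(-2\pi\langle\xi,p\rangle\,\xi/|\xi|\big)
\]
has length one and satisfies $D_o\varphi=\mu\varphi$ with $\mu=2\pi|\xi|$. The choices $u=1$ and
$u=h$ in (\ref{master}) prove Theorem 4.

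For the trivial spin structure we use the quotient that underlies Ammann's variational principle
\cite{Am}; it requires no orthogonality to the kernel. Every eigenvalue $\lambda$ of $D$, zero
included, satisfies $\lambda_1(g)|\lambda|\le\lambda^2$, where $\lambda_1(g)>0$. Hence
\[
\lambda_1(g)\,|(D\psi,\psi)_{L^2}|\le\|D\psi\|^2_{L^2}
\]
for all $\psi$. Take a shortest $\xi\ne0$, so that $\mu=\lambda_1(g_o)$, and $\psi=\varphi/h$. Then
$D\psi=\mu h^{-3}\varphi$, and we obtain
\[
\lambda_1(g)\,\mu\vol(T^2,g_o)\le\mu^2\int_{T^2}h^{-2} .
\]
This is the first inequality of Theorem 3. The second is H\"older's inequality
$(\int h^{-2})^3\le\vol(T^2,g_o)^2\int h^{-6}$.

\section{The first eigenvalue on an ellipsoid of revolution}

Away from the poles the metric of $E(a)$ is $dt^2+r(t)^2d\theta^2$, with $0<t<L$ and $0<r\le1$.
The spin lift of the frame $(\partial_t,r^{-1}\partial_\theta)$ changes sign after one turn. Spinor
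fields are therefore $\HH$-valued functions antiperiodic in $\theta$, and the Lemma gives
$D=r^{-1/2}(i\partial_t+r^{-1}j\partial_\theta)\,r^{1/2}$. Expanding
$\psi=r^{-1/2}\sum_me^{mk\theta}u_m(t)$ with $m\in\mathbb Z+\frac12$, we find
\begin{equation}\label{modes}
\|\psi\|^2=2\pi\sum_m\int_0^L|u_m|^2dt,\qquad
\|D\psi\|^2=2\pi\sum_m\int_0^L\Big|u_m'+\frac mr\,u_m\Big|^2dt .
\end{equation}
If $\psi$ is smooth on $E(a)$, then $u_m=O(\sqrt r)$ at the poles, so that
\[
\Big|\int_0^L\Big\langle u_m'+\frac mr\,u_m,\,u_m\Big\rangle dt\Big|
=|m|\int_0^L\frac{|u_m|^2}{r}\,dt\ge\frac12\int_0^L|u_m|^2dt .
\]
By Cauchy--Schwarz, $\lambda_1^2(a)\ge\frac14$.

For the upper bounds we insert into (\ref{modes}) the single mode $m=-\frac12$, with a real
Lipschitz function $u$ of compact support. As $a\to\infty$, we have $r\to1$ uniformly within any
fixed distance of the equator. For a fixed $u$, centred at the equator, the Rayleigh quotient tends
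to $\frac14+\int u'^2/\int u^2$. The infimum over $u$ is $\frac14$, which proves 2.).

As $a\to0$, we have $2\le L\le2+2a$ and $t-a\le r(t)\le t$ for $t\le L/2$. By symmetry, $r$
converges uniformly on $[0,2]$ to $r_o(t)=\min(t,2-t)$. Thus $\vol E(a)\to2\pi$, and Theorem 2
gives the lower bound in 1.). Moreover,
\[
\limsup_{a\to0}\lambda_1^2(a)\le\int_0^2\Big(u'-\frac u{2r_o}\Big)^2dt\ \Big/\int_0^2u^2dt
\]
for every $u\ne0$ with compact support in $(0,2)$. Consider $u=\sqrt t\,(2-t^2)$ for $t\le1$ and
$u=(2-t)^{3/2}$ for $t\ge1$. The numerator is $1+2$ and the denominator is $\frac76+\frac14$, so
the quotient is $\frac{36}{17}$. To make the support compact, multiply $u$ by the function $\chi$
that is $0$ for $r_o\le\eta^2$, is $1$ for $r_o\ge\eta$, and is affine in $\ln r_o$ in between.
Since $u^2\le4r_o$, we have $\int\chi'^2u^2\le8/|\ln\eta|$, and the quotient for $\chi u$ tends to
$\frac{36}{17}$ as $\eta\to0$. This proves Theorem 5.

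\end{document}
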